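# A short proof of the Eyral–Oka theorem on Milnor fibrations of products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyral and Oka proved that the Milnor fibration of a product of polynomials $f_1\cdots f_r$ is determined by the Newton boundaries of the factors, provided that every subcollection of the factors defines a non-degenerate complete intersection. We give a short proof of this theorem, of its version for families, and of the existence of a uniform stable radius. The proof rests on one estimate: near the origin, and uniformly in families, a non-zero fibre of the product $f$ can be tangent to a sphere only where $|f(z)|>\|z\|^N$. Here $N$ is read off from the Newton polyhedra. The estimate needs one application of the curve selection lemma and involves only compact faces. The same proof allows the factors to have arbitrary multiplicities.

## 1. Introduction

### Definitions

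For $x,y\in\mathbb C^n$ put $\langle x,y\rangle=\sum x_iy_i$, with no conjugation. For a function $h$ of $z\in\mathbb C^n$, and possibly of a parameter $t$, put
$$
\partial h=\Big(\frac{\partial h}{\partial z_1},\dots,\frac{\partial h}{\partial z_n}\Big),
\qquad
Dh=\Big(z_1\frac{\partial h}{\partial z_1},\dots,z_n\frac{\partial h}{\partial z_n}\Big).
$$

Let $h$ be a non-zero polynomial with $h(0)=0$. Its *Newton polyhedron* is the convex hull of the sets $\alpha+\mathbb R^n_{\ge0}$, where $\alpha$ runs over the exponents of $h$. Its *Newton boundary* is the union of the compact faces of this polyhedron. Each of the two determines the other.

Fix Newton polyhedra $\Gamma_1,\dots,\Gamma_r$. A *weight* is a vector $w\in\mathbb Z_{>0}^n$. Let $d_k(w)>0$ be the minimum of $\langle w,\cdot\rangle$ on $\Gamma_k$, and let $\Delta_k(w)$ be the face where it is attained. The faces $\Delta_k(w)$ are exactly the compact faces of $\Gamma_k$. If the exponents of a polynomial $f_k$ lie in $\Gamma_k$, let $f_{k,w}$ be the sum of its terms with exponents in $\Delta_k(w)$. Since $D(z^\alpha)=z^\alpha\alpha$, we have Euler's identity
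$$
\langle w,Df_{k,w}\rangle=d_k(w)\,f_{k,w}. \tag{1}
$$

Call a tuple of polynomials $(f_1,\dots,f_r)$ *good* if each $f_k$ has Newton polyhedron $\Gamma_k$ and the following holds.

> **(ND)** For every weight $w$ and every non-empty $K\subseteq\{1,\dots,r\}$, the vectors $\partial f_{k,w}(a)$, $k\in K$, are linearly independent at every common zero $a\in(\mathbb C^*)^n$ of the $f_{k,w}$, $k\in K$.

This is the hypothesis of Eyral and Oka: every subcollection defines a non-degenerate complete intersection. Since $a\in(\mathbb C^*)^n$, we may replace $\partial$ by $D$ in (ND). The polyhedra need not meet the coordinate axes, and singularities need not be isolated.

Let $P\subset\mathbb C$ be a closed disc or a closed segment. A *good family* over $P$ is a tuple of polynomials $F_1(t,z),\dots,F_r(t,z)$ that is good for each fixed $t\in P$.

The *Milnor fibration* of $f$ at $0$ is the map
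$$
f\colon\{\|z\|<\varepsilon,\ |f(z)|=\delta\}\longrightarrow\{|\eta|=\delta\},\qquad 0<\delta\ll\varepsilon\ll1 .
$$
Two Milnor fibrations are *isomorphic* if there is a fibre-preserving diffeomorphism between them.

A family of functions has *uniform stable radius* $\varepsilon_0$ if, for all $0<\varepsilon_1\le\varepsilon_2<\varepsilon_0$, there is a $\delta>0$ with the following property. For every member $f$ and $0<|\eta|\le\delta$, the fibre $f^{-1}(\eta)$ is non-singular in $\|z\|<\varepsilon_0$ and transverse to all spheres $\|z\|=\varepsilon$ with $\varepsilon_1\le\varepsilon\le\varepsilon_2$.

### Known results

**Theorem (Eyral–Oka [2, Theorem 5.2, Corollary 4.4, Theorem 4.5]).** *If $(f_1,\dots,f_r)$ and $(g_1,\dots,g_r)$ are good, then $f_1\cdots f_r$ and $g_1\cdots g_r$ have isomorphic Milnor fibrations at $0$. For a good family over a disc, the products $F_1(t,\cdot)\cdots F_r(t,\cdot)$ have a uniform stable radius and isomorphic Milnor fibrations.*

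The case $r=1$ is due to Oka, in [7] for isolated singularities and in [8] in general. Families of products were first treated in [1], under an additional local tameness hypothesis. Nguyen [6] proved related results for isolated complete intersection singularities.

The proof in [2], which follows the method of [8], is the only one I know of the full theorem. It studies arcs ending at points of the zero fibre *away from the origin*. Such arcs select non-compact faces of the polyhedra, about which (ND) says nothing directly. Two lemmas on these faces are therefore needed [2, Lemmas 3.2 and 4.2], and each is proved by a further degeneration along a second arc. To pass from families to pairs, the authors reduce to principal parts and prove that non-degeneracy is Zariski open, using the proper mapping theorem. In all, their paper applies the curve selection lemma six times.

### What is new

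Fix positive integers $m_1,\dots,m_r$. From now on, the *product* of a tuple means $f=f_1^{m_1}\cdots f_r^{m_r}$. The setting of [2] is $m_1=\dots=m_r=1$.

There are only finitely many tuples of faces $(\Delta_1(w),\dots,\Delta_r(w))$. Choose a finite set $W$ of weights that realizes all of them, and put
$$
d(w)=\sum_{k=1}^r m_kd_k(w),\qquad N=1+\max_{v\in W}d(v).
$$
Define the tube
$$
T_\varepsilon(f)=\{z:\ \|z\|\le\varepsilon,\ 0<|f(z)|<\varepsilon^N\}.
$$
It is open in the closed ball, so it is a manifold with boundary.

**Theorem 1.** *Let $F(t,z)$ be the product of a good family over $P$. There is an $\varepsilon_0>0$ for which (a) and (b) hold.*

*(a) For all $t\in P$ and $\eta\neq0$, the fibre $\{z:F(t,z)=\eta\}$ is non-singular in $\|z\|\le\varepsilon_0$. It is transverse to the sphere $\|z\|=\varepsilon$ whenever $|\eta|^{1/N}\le\varepsilon\le\varepsilon_0$.*

*(b) For any two members $f=F(t_0,\cdot)$ and $g=F(t_1,\cdot)$, and any $0<\varepsilon\le\varepsilon_0$, there is a diffeomorphism $\phi\colon T_\varepsilon(f)\to T_\varepsilon(g)$ with $g\circ\phi=f$.*

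**Theorem 2.** *Any two good tuples are the members at $t=0$ and $t=1$ of a good family over $[0,1]$.*

These results contain the Eyral–Oka theorem. By (a), $\varepsilon_0$ is a uniform stable radius, with $\delta=\varepsilon_1^N$. The map $\phi$ in (b) preserves boundaries. Hence, over each circle $|\eta|=\delta<\varepsilon^N$, it restricts to an isomorphism of Milnor fibrations, with open or with closed balls. By Theorem 2, this applies to any two good tuples.

The multiplicities and the explicit size $\varepsilon^N$ of the tube are not in [2], but the main contribution is the proof. It makes two simplifications.

1. We tie the value of the function to the radius by the condition $|F|\le\|z\|^N$. A failure of transversality then gives an arc ending *at the origin*, so only compact faces occur and (ND) applies directly. The exponent $N$ works because Euler's identity can be applied with two weights: the weight of the arc and its representative in $W$. This one argument gives non-singularity, transversality and uniformity in $t$.
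2. We join two good tuples by one generic quadratic path. Neither openness of (ND) nor a reduction to principal parts is needed.

The auxiliary results of [2] on non-compact faces and on Zariski openness are neither used nor reproved.

Several ingredients are classical. The study of the logarithmic gradient along an arc comes from Milnor [5, §4]. Combining leading terms with Euler's identity is the standard way to use non-degeneracy, as in [2, 6, 7, 8]. Giving large weights to absent variables is also standard (compare [9, Chapter III]), and genericity of non-degeneracy goes back to Kouchnirenko [4].

Besides partitions of unity and flows of vector fields, we use two textbook results.

* **Curve selection** [5, Lemma 3.1]. If $X\subset\mathbb R^m$ is semialgebraic and $x\in\overline X$, there is a real analytic arc $\gamma\colon[0,s_0)\to\mathbb R^m$ with $\gamma(0)=x$ and $\gamma(s)\in X$ for $s>0$. Milnor states this for sets given by polynomial equations and strict inequalities. Every semialgebraic set is a finite union of such sets.
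* **Parametric Sard theorem** [3, Chapter 2, §3]. Let $H$ and $M$ be manifolds. If $0$ is a regular value of a smooth map $\Phi\colon H\times M\to\mathbb R^m$, then it is a regular value of $\Phi(h,\cdot)$ for almost every $h\in H$.

## 2. The estimate

**Proposition 3.** *Let $F$ be the product of a good family over $P$. There is an $\varepsilon_0>0$ with the following property. If $t\in P$, $\|z\|\le\varepsilon_0$, $F(t,z)\ne0$ and $\partial F(t,z)=\mu\bar z$ for some $\mu\in\mathbb C$, then*
$$
\mu\neq0\qquad\text{and}\qquad |F(t,z)|>\|z\|^N .
$$

*Proof.* **Step 1: an arc ending at the origin.** Note that $F(t,z)\ne0$ forces $z\ne0$. Put $p(z)=(|z_1|^2,\dots,|z_n|^2)/\|z\|^2$. Where $F\neq0$, the equation $\partial F=\mu\bar z$ implies
$$
\frac{DF}{F}=\sum_{k=1}^r m_k\frac{DF_k}{F_k}=\lambda\,p(z), \tag{2}
$$
with $\lambda=\mu\|z\|^2/F$. The coordinates of $p(z)$ sum to $1$, so $\lambda$ is the sum of the coordinates of $DF/F$. We take this as the definition of the function $\lambda$ on $\{F\neq0\}$.

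Let $X\subset P\times\mathbb C^n$ be the semialgebraic set where $F\ne0$, equation (2) holds, and
$$
\lambda=0\quad\text{or}\quad|F|\le\|z\|^N. \tag{3}
$$
Suppose the proposition is false. Since $P$ is compact, $\overline X$ contains a point $(t_0,0)$ with $t_0\in P$. Choose an analytic arc $(t(s),z(s))$ that starts at this point and lies in $X$ for $s>0$. From now on $F$, $F_k$, $\lambda$ and $p$ are evaluated along this arc, and limits are taken as $s\to0^+$.

**Step 2: leading terms.** Let $I=\{i: z_i(s)\not\equiv0\}$, which is non-empty. For $i\in I$ write
$$
z_i(s)=a_is^{w_i}+\cdots,\qquad a_i\ne0,\quad w_i\ge1 .
$$
Since $F_k\ne0$ on the arc for $s>0$, each $\Gamma_k$ contains an exponent $\beta_k$ supported in $I$. For $i\notin I$, put $a_i=1$ and choose an integer $w_i$ larger than all the numbers $\sum_{j\in I}w_j\beta_{k,j}$. Then $a\in(\mathbb C^*)^n$ and $w$ is a weight.

Let $\alpha\in\Gamma_k\cap\mathbb Z^n$. If $\alpha$ is supported in $I$, then $z(s)^\alpha=a^\alpha s^{\langle w,\alpha\rangle}+\cdots$. Otherwise $z(s)^\alpha\equiv0$, and $\alpha\notin\Delta_k(w)$ because $\langle w,\alpha\rangle>\langle w,\beta_k\rangle$. Thus $s^{-d_k(w)}z(s)^\alpha$ tends to $a^\alpha$ if $\alpha\in\Delta_k(w)$, and to $0$ if not. Writing $G_k=F_{k,w}(t_0,\cdot)$ and summing over monomials, we get
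$$
s^{-d_k(w)}F_k\to G_k(a),\qquad s^{-d_k(w)}DF_k\to DG_k(a). \tag{4}
$$

Let $\omega=\min_{i\in I}w_i$, the order of $\|z(s)\|$ in $s$. The vector $p$ tends to a vector $q$ whose coordinates are non-negative, sum to $1$, and vanish unless $i\in I$ and $w_i=\omega$. Hence
$$
\langle w,q\rangle=\omega,\qquad \langle v,q\rangle\ge1\ \text{ for every weight }v. \tag{5}
$$

By (4) we can write
$$
s^{-d_k(w)}F_k=c_ks^{e_k}+\cdots,\qquad c_k\ne0,\quad e_k\ge0.
$$
Put $e=\max_k e_k$ and $K=\{k:e_k=e\}$. Multiply (2) by $s^e$. By (4), the sum over $k$ converges, and its terms with $k\notin K$ tend to $0$. Summing coordinates shows that $s^e\lambda$ has a finite limit $\lambda_0$. We obtain
$$
\sum_{k\in K}\frac{m_k}{c_k}\,DG_k(a)=\lambda_0\,q. \tag{6}
$$

**Step 3: Euler's identity.** Let $v$ be any weight with $\Delta_k(v)=\Delta_k(w)$ for all $k$. Then $G_k=F_{k,v}(t_0,\cdot)$. Pairing (6) with $v$ and using (1) gives
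$$
\sum_{k\in K}m_kd_k(v)\,\frac{G_k(a)}{c_k}=\lambda_0\langle v,q\rangle. \tag{7}
$$

Suppose that $e>0$. Then $G_k(a)=0$ for all $k\in K$, so $\lambda_0=0$ by (7) and (5). Now (6) is a non-trivial linear relation among the vectors $DG_k(a)$, $k\in K$. This contradicts (ND) at $t_0$.

Therefore $e=0$. This means that $K=\{1,\dots,r\}$, that $c_k=G_k(a)$ for all $k$, that $\lambda\to\lambda_0$, and that $F$ has order exactly $d(w)$ in $s$. Equation (7) becomes
$$
d(v)=\lambda_0\langle v,q\rangle .
$$
Apply this first with $v=w$, and then with a weight $v\in W$ that has the same faces as $w$. By (5),
$$
0<\frac{d(w)}{\omega}=\lambda_0=\frac{d(v)}{\langle v,q\rangle}\le d(v)<N .
$$
So $\lambda_0\neq0$, and the order $d(w)$ of $F$ is smaller than the order $N\omega$ of $\|z\|^N$. For small $s>0$ we thus have both $\lambda\ne0$ and $|F|>\|z\|^N$. This contradicts (3). ∎

## 3. Proof of Theorem 1

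Take $\varepsilon_0$ from Proposition 3.

**(a)** The conclusion $\mu\ne0$ shows that $\partial F\neq0$ wherever $t\in P$, $\|z\|\le\varepsilon_0$ and $F\ne0$. So the non-zero fibres are non-singular in the ball.

Suppose the fibre over $\eta\neq 0$ is not transverse to the sphere of radius $\varepsilon\le\varepsilon_0$ at a point $z$. Then its tangent space $\{\xi:\langle\partial F,\xi\rangle=0\}$ lies in $\{\xi:\operatorname{Re}\langle\bar z,\xi\rangle=0\}$. Being a complex subspace, it lies in $\{\xi:\langle\bar z,\xi\rangle=0\}$. Hence $\partial F$ is a multiple of $\bar z$, and Proposition 3 gives $|\eta|>\varepsilon^N$.

**(b)** This is the usual Ehresmann argument. Since $P$ is convex, we may replace $t$ by $t_0+t(t_1-t_0)$. So we assume that $P=[0,1]$, $f=F(0,\cdot)$ and $g=F(1,\cdot)$, with the same $\varepsilon_0$. Put
$$
E=\{(t,z):\ 0\le t\le1,\ \|z\|\le\varepsilon,\ 0<|F(t,z)|<\varepsilon^N\}.
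$$
By Proposition 3, $\partial F\ne0$ on $E$, and $\partial F$ and $\bar z$ are linearly independent over $\mathbb C$ at the points of $E$ with $\|z\|=\varepsilon$. So each point of $E$ has a neighbourhood in $\mathbb R\times\mathbb C^n$ carrying a smooth $\mathbb C^n$-valued function $\xi$ such that
$$
\frac{\partial F}{\partial t}+\langle\partial F,\xi\rangle=0\ \text{ everywhere},\qquad
\langle\bar z,\xi\rangle=0\ \text{ where }\|z\|=\varepsilon .
$$
These conditions are affine in $\xi$. A partition of unity therefore gives such a $\xi$ on an open set $U\supset E$.

The real vector field $(1,\xi)$ on $U$ keeps $F$ constant. It is tangent to the cylinder $\|z\|=\varepsilon$, so its trajectories cannot cross that cylinder. Consider the trajectory through a point of $E$ where $F=\eta$. As long as $0\le t\le1$, it stays in the compact subset $E\cap F^{-1}(\eta)$ of $U$. It is therefore defined for all $t\in[0,1]$. The flow from $t=0$ to $t=1$ is the required map $\phi$, and the backward flow is its inverse. ∎

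## 4. Proof of Theorem 2

Let $(f_k)$ and $(g_k)$ be good tuples. Let $H$ be the finite-dimensional complex vector space of tuples $h=(h_1,\dots,h_r)$ in which $h_k$ is a linear combination of the monomials $z^\alpha$, with $\alpha$ a vertex of $\Gamma_k$. Put
$$
F_k(t,z)=(1-t)f_k(z)+t\,g_k(z)+t(1-t)\,h_k(z).
$$
All exponents of $F_k(t,\cdot)$ lie in $\Gamma_k$, and the members at $t=0$ and $t=1$ are the given tuples. We show that, for almost every $h$, all members with $0<t<1$ are good.

For $w\in W$ and non-empty $K\subseteq\{1,\dots,r\}$, consider the map
$$
\Phi\colon H\times(0,1)\times(\mathbb C^*)^n\to\mathbb C^K,\qquad
\Phi(h,t,z)=\big(F_{k,w}(t,z)\big)_{k\in K}.
$$
Each face $\Delta_k(w)$ contains a vertex $\alpha$, and $t(1-t)z^\alpha\ne0$. So the derivative of $\Phi$ with respect to $h$ is surjective everywhere. By the parametric Sard theorem, $0$ is a regular value of $\Phi(h,\cdot,\cdot)$ for almost every $h$. Fix an $h$ that has this property for each of the finitely many pairs $(w,K)$.

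At a zero $(t,z)$ of $\Phi(h,\cdot,\cdot)$, let $L\subseteq\mathbb C^K$ be the image of the derivative with respect to $z$ alone. Since $t$ is a single real variable, $L$ has real codimension at most $1$. But $\Phi$ is holomorphic in $z$, so $L$ is a complex subspace. Hence $L=\mathbb C^K$. This is the independence condition in (ND) for $w\in W$, and so for all weights, since $W$ realizes every tuple of faces.

It remains to check the Newton polyhedra. Let $\alpha$ be a vertex of $\Gamma_k$. Take $K=\{k\}$ and $w\in W$ with $\Delta_k(w)=\{\alpha\}$. If the coefficient of $z^\alpha$ in $F_k(t,\cdot)$ vanished for some $t\in(0,1)$, then $\Phi(h,t,\cdot)$ would vanish identically. This would give $L=0$, a contradiction. So every vertex of $\Gamma_k$ is an exponent of $F_k(t,\cdot)$, whose Newton polyhedron is therefore $\Gamma_k$. ∎
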